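\documentclass[preprint,pra,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\cal R}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Classification and construction of ren-symmetric integrable KdV systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ren-symmetry replaces the super-symmetric derivative by an $\alpha$-th root of $\partial_x$. Lou proposed a general ren-symmetric KdV equation and left open which of its cases are integrable. This question is answered for every $\alpha$ and for equations of every order. No commutation rule is imposed on the fields, since such rules are shown to degenerate for $\alpha\geq3$. A nonlinear homogeneous equation for one ren-field of weight greater than that of $\partial_x$ has a higher symmetry if and only if it is a potential form of a nonabelian KdV flow. For every positive weight, an integrable equation commutes with one of third order. With $\alpha$ ren-fields, a fully coupled ren-symmetric KdV hierarchy is constructed. Its third flow with sources reduces both to the Manin--Radul system and to Lou's ren-integrable KdV system.
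\end{abstract}

\maketitle

\section{Introduction}

Higher symmetries are among the sharpest tests of integrability. They have given complete lists, in all orders, of the integrable homogeneous evolution equations of positive weight for one commuting field \cite{SW}, one noncommuting field \cite{OW} and one fermionic super-field \cite{TW}.

Kupershmidt coupled the KdV equation to fermions \cite{Kup}, and Manin and Radul extended it by means of a square root of $\partial_x$ \cite{MR}. In the general super-symmetric KdV family, Mathieu found exactly two cases with the Painlev\'e property, one triangular and one fully coupled \cite{Mat}.

Roots $\R=\partial_x^{1/\alpha}$ of higher order are known from fractional super-symmetry \cite{Dur,DMAP}. Lou applied them to soliton theory under the name of ren-symmetry \cite{Lou}, and later obtained a ren-symmetric Burgers hierarchy \cite{Lou2}. In Ref.~\cite{Lou} he gave a Lax pair for the ren-integrable system
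\begin{equation}\label{RKdV}
u_t=[3u^2-u_{xx}+12(\xi_1\xi_{2x}-\xi_{1x}\xi_2)]_x,\qquad
\xi_{it}=-4\xi_{ixxx}+6u\xi_{ix}+3u_x\xi_i .
\end{equation}
For a ren-field $\Phi$ of degree $\beta\in\{0,\ldots,\alpha-1\}$ he proposed the ren-symmetric KdV family
\begin{equation}\label{family}
\Phi_t+\Phi_{xxx}+\sum_{i=0}^{\alpha+\beta}a_i(\R^i\Phi)(\R^{\alpha+\beta-i}\Phi)=0,
\end{equation}
written here with both orders of each product. He exhibited the Lax integrable case
\begin{equation}\label{known}
\Phi_t+\Phi_{xxx}-3\R^{\alpha-\beta}\big[(\R^\beta\Phi)^2\big]=0
\end{equation}
and left open whether there are others. System \eqref{RKdV} does not contain $\R$, and \eqref{known} is the usual KdV equation for $\R^\beta\Phi$. To our knowledge, neither a classification nor a fully coupled ren-symmetric KdV system has been given for $\alpha\geq3$. This paper supplies both.

In Sec.~II we fix the algebraic setting and extend the symbolic method of Refs.~\cite{SW,OW,TW} to arbitrary $\alpha$. In Sec.~III we classify the single-field equations of all orders in a range of weights that contains \eqref{family}. The proof studies the poles of a formal linearizing series, an idea that goes back to Zakharov and Schulman \cite{ZS}. In Sec.~IV we construct the coupled hierarchy and write out its third flow for $\alpha=3$. Section V contains a summary and the limits of the results.

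\section{Ren-algebra, ren-symmetric equations and their symbols}

Fix an integer $\alpha\geq2$ and put $q=\exp(2\pi{\rm i}/\alpha)$.

\head{Definition 1.} A ren-algebra is a $\mathbb Z_\alpha$-graded associative complex algebra with a linear map $\R$ that lowers the ren-degree $|f|$ by one and satisfies
\begin{equation}\label{Leib}
\R(fg)=(\R f)g+q^{|f|}f(\R g).
\end{equation}

By the $q$-binomial theorem, $\partial=\R^\alpha$ is a derivation, and we write $f_x=\partial f$. The ren-fields $\sum_{i<\alpha}\theta^if_i(x)$ of Ref.~\cite{Lou} form a ren-algebra. Here $\theta^\alpha=0$, $|\theta|=1$, $f_i\theta=q^{|f_i|}\theta f_i$ and $\R=\partial_\theta+\theta^{\alpha-1}\partial_x/[(\alpha-1)!]_q$.

Reference \cite{Lou} also postulates the rule $fg=q^{|f||g|}gf$. For $\alpha\geq3$, neither this rule nor a similar one can be imposed on ren-fields without collapse. Write $\Phi^{(i)}=\R^i\Phi$ and $\beta=|\Phi|$.

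\head{Proposition.} Let $\alpha\geq3$.

(i) If $fg=q^{|f||g|}gf$ for all homogeneous $f,g$, then $(\R g)(\R f)=0$ for all $f,g$. In particular, $u_x^2=0$ for every $u$.

(ii) If $\Phi^{(i)}\Phi^{(j)}=\chi_{ij}\Phi^{(j)}\Phi^{(i)}$ for all $i<j$, with nonzero constants $\chi_{ij}$, then these products are linearly dependent.

\head{Proof.} (i) Applying $\R$ to the rule and reordering gives $(1-q^{2|g|})g\,\R f=0$. If $q^{2|g|}\neq1$, then $g\,\R f=0$ for all $f$, and another application of $\R$ gives the claim. If $q^{2|g|}=1$, then $q^{2|\R g|}=q^{-2}\ne1$, and we use the identity with $\R g$ in place of $g$.

(ii) Suppose the products are independent. Applying $\R$ for $j\geq i+2$ gives $\chi_{i+1,j}=q^{\beta-j}\chi_{ij}$ and $\chi_{i,j+1}=q^{i-\beta}\chi_{ij}$. The two routes from $\chi_{03}$ to $\chi_{14}$ yield $q^{-2}=q^{-4}$, which is false. $\Box$

\medskip
We therefore work in the free associative algebra $\cal F$, without unit, on the letters $\Phi^{(i)}$, $i\geq0$, where $0\leq\beta<\alpha$. An identity holds in $\cal F$ exactly when it holds in every ren-algebra. Give $\R$ the weight $1$, so that $\partial$ has weight $\alpha$, and give $\Phi$ a weight $w>0$.

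\head{Definition 2.} A homogeneous ren-symmetric equation of order $n\geq2$ is
\begin{equation}\label{eq}
\Phi_t=K=\partial^n\Phi+K_2+K_3+\cdots,
\end{equation}
where $K\in\cal F$ has ren-degree $\beta$ and weight $w+n\alpha$, and $K_d$ consists of words of $d$ letters. Each $S\in\cal F$ of ren-degree $\beta$ defines a derivation $D_S$ that commutes with $\R$ and sends $\Phi$ to $S$. We call $S$ a symmetry if $[D_K,D_S]=0$. The equation is integrable if it has a symmetry outside the span of $\Phi_x$ and $K$.

\medskip
After $t\to-t$, the family \eqref{family} is of this form with $n=3$ and $w=2\alpha-\beta>\alpha$.

On words of $d$ letters, let $Y_j$ apply $\R$ to the $j$-th letter and multiply by $q^b$, where $b$ is the total ren-degree of the letters to its left. Then
\begin{equation}
Y_iY_j=qY_jY_i\quad(i<j),\qquad \R=Y_1+\cdots+Y_d .
\end{equation}
Each combination of such words is $f(Y_1,\ldots,Y_d)\Phi^d$ for a unique polynomial $f$, its \emph{symbol}. The algebra of symbols has no zero divisors. The elements $k_j=Y_j^\alpha$ are central, and the monomials with all exponents below $\alpha$ form a basis over $\mathbb C[k_1,\ldots,k_d]$. Multiple subscripts denote sums, as in $Y_{12}=Y_1+Y_2$ and $k_{13}=k_1+k_3$. The $q$-binomial theorem gives $Y_{12}^\alpha=k_{12}$, $Y_{123}^\alpha=k_{123}$, and so on.

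Let $f[g_1,\ldots,g_j]$ be the result of substituting $g_i$, of ren-degree $\beta$, for $\Phi$ in the $i$-th letter of $f$. The variables then fall into $j$ consecutive blocks. Up to a power of $q$, the symbol is $f$ evaluated at the block sums, times $g_1\cdots g_j$, each $g_i$ being taken in its own block. For example,
\[
f[g,1]=f(Y_{12},Y_3)\,g(Y_1,Y_2).
\]
Substitution is associative. It extends to symbols with denominators in $\mathbb C[k_1,\ldots,k_d]$, whose poles and zeros are understood coefficientwise in the above basis.

Up to sign, taking the commutator with the flow $\partial^n\Phi$ multiplies a symbol by
\begin{equation}
G_n(k_1,\ldots,k_d)=(k_1+\cdots+k_d)^n-k_1^n-\cdots-k_d^n .
\end{equation}
Put $\Pi=k_{12}k_{23}k_{13}$, so that $G_3(k_1,k_2,k_3)=3\Pi$. The next lemma goes back to Beukers (see Ref.~\cite{SW}). We include a proof.

\head{Lemma 1.} Let $n,l\geq2$ be distinct. For $d\geq4$, $G_n$ and $G_l$ are irreducible, hence coprime. For $d=3$, their greatest common divisor divides $\Pi$.

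\head{Proof.} At a singular point of the projective hypersurface $G_n=0$ we may take $\sum k_i=1$, and then $k_i^{n-1}=1$ for all $i$. There are finitely many such points, which gives irreducibility for $d\geq4$.

Let $d=3$. Three unimodular numbers with sum $1$ consist of $1$ and a pair of opposite numbers. For even $n$ the curve is therefore smooth. For odd $n$, $\Pi$ divides $G_n$ and all singular points lie on $\Pi=0$. They are double points, since the Hessian is nonzero there. Hence $G_n/\Pi$ is constant or defines a smooth curve.

Smooth plane curves are irreducible. Those obtained from $n,l$ of equal parity have different degrees. The point $(1,0,0)$ lies on the curves with $n$ even. It does not lie on those with $n$ odd, because it is then a smooth point of $G_n=0$ lying on $\Pi=0$. $\Box$

\section{Ren-symmetric integrable equations with one field}

\subsection{The classification}

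For odd $n$ let $H_n(u)=2^n\,{\rm res}\,(\partial^2+u)^{n/2}=\partial^{n-1}u+\cdots$, where res is the coefficient of $\partial^{-1}$. For instance, $H_3=u_{xx}+3u^2$. The flows $u_{t_n}=\partial H_n(u)$ commute in any associative algebra and form the nonabelian KdV hierarchy \cite{EGR}.

\head{Theorem 1.} Let $w>\alpha$. A nonlinear equation \eqref{eq} is integrable if and only if $n$ is odd, $w=2\alpha-\beta$, and
\begin{equation}\label{answer}
K=\kappa^{-1}\R^{\alpha-\beta}H_n(\kappa\R^\beta\Phi)
\end{equation}
for a constant $\kappa\neq0$. It then has a symmetry of every odd order.

\medskip
Taking $n=3$ and expanding by \eqref{Leib} settles the question about \eqref{family}.

\head{Corollary.} Equation \eqref{family} is integrable if and only if $a_i=\lambda\binom{\alpha-\beta}{i-\beta}_{1/q}$ for a constant $\lambda$. Here the Gaussian binomial is zero outside $\beta\leq i\leq\alpha$. Thus \eqref{known} is the only nonlinear integrable case, up to a scaling of $\Phi$.

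\medskip
The first half of the proof needs no restriction on the weight and gives a second result.

\head{Theorem 2.} For any $w>0$, an integrable equation \eqref{eq} commutes with a homogeneous equation $\Phi_t=T=\Phi_{xxx}+T_2+T_3+\cdots$.

\medskip
In particular, $\cal F$ carries no hierarchy of Sawada--Kotera or Kaup--Kupershmidt type, since these have no third order flow.

\subsection{Poles of the linearizing series}

Let \eqref{eq} be nonlinear and integrable. The weight components of a symmetry are symmetries. The shortest words of a nonzero symmetry have one letter, because $G_n\neq0$ for $d\geq2$. So a symmetry is determined by its linear part, which is a combination of the $\partial^l\Phi$. Also, $\Phi$ itself is a symmetry only of linear equations. Hence there is a homogeneous symmetry $S=\partial^l\Phi+S_2+\cdots$ with $l\geq2$ and $l\neq n$.

There is a unique formal series $\Phi=F(\phi)=\phi+F_2+F_3+\cdots$ with rational symbols that maps $\phi_t=\partial^n\phi$ to \eqref{eq}. With $F_1=1$, it is given by
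\begin{equation}\label{rec}
-G_n(k_1,\ldots,k_d)F_d=\sum_{j\geq2}\ \sum_{d_1+\cdots+d_j=d}K_j[F_{d_1},\ldots,F_{d_j}].
\end{equation}
The symbol $F_d$ is homogeneous of degree $-(d-1)w$ in the $Y_i$. In the variable $\phi$, the flow $S$ commutes with $\partial^n\phi$ and is therefore linear. So \eqref{rec} also holds with $(l,S)$ in place of $(n,K)$.

Lemma 1 and induction now locate the poles:
\begin{itemize}
\item The poles of $F_2$ lie on lines through the origin.
\item Those of $F_3$ lie on $\Pi=0$ or are poles of $F_2$ in two consecutive variables.
\item For $d\geq4$, those of $F_d$ are poles of $F_2$ or $F_3$ in consecutive variables.
\end{itemize}

\head{Lemma 2.} Let $F_e$ have a pole on a hyperplane $h=0$, where $h$ involves both $k_1$ and $k_e$ and is not proportional to $s=k_1+\cdots+k_e$. Let $F_j$ have a pole on a hyperplane $h'(k_1,\ldots,k_j)=0$ that involves $k_j$. Then $F_{e+j-1}$ has a polar hyperplane that meets $h=0$ exactly in $h'(s,k_{e+1},\ldots,k_{e+j-1})=0$.

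\head{Proof.} Let $\mu$ be the order of the pole of $F_e$, and let $r\neq0$ be the restriction of $h^\mu F_e$ to $h=0$. On the right of \eqref{rec}, a factor can be singular on $h=0$ only if it is the first one and $d_1\geq e$. Taking $d=e$ shows that $G_n(k_1,\ldots,k_e)$ vanishes on $h=0$. For $d>e$ we therefore have on that hyperplane
\[
G_n(k_1,\ldots,k_d)=G_n(s,k_{e+1},\ldots,k_d)\not\equiv0 .
\]
Multiply \eqref{rec} by $h^\mu$ and restrict to $h=0$. Induction on $d$ and the associativity of substitution give
\begin{equation}\label{res}
h^\mu F_d\big|_{h=0}=F_{d-e+1}[r,1,\ldots,1].
\end{equation}

Write $F_j=\sum f_{\bf i}(k)Y_1^{i_1}\cdots Y_j^{i_j}$ with all exponents below $\alpha$. By homogeneity, $i_2,\ldots,i_j$ determine $i_1$. Put $Z=Y_1+\cdots+Y_e$. For $d=e+j-1$, the terms on the right of \eqref{res} are, up to powers of $q$,
\[
f_{\bf i}(s,k_{e+1},\ldots,k_d)\,(Z^{i_1}r)\,Y_{e+1}^{i_2}\cdots Y_d^{i_j}.
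\]
They cannot cancel, because their last factors are distinct. Moreover $Z^{i_1}r\neq0$, since $Z^\alpha=s$ does not vanish identically on $h=0$, and $Z^{i_1}r$ does not involve $k_d$. So the pole of $F_j$ survives in \eqref{res}. It must come from another factor of the denominator of $F_d$. $\Box$

\medskip
Put $P=F_2[F_2,1]$ and $P'=F_2[1,F_2]$. Since $K_2=-G_nF_2$, the case $d=3$ of \eqref{rec} reads
\begin{equation}\label{rec3}
G_n(k_1,k_2,k_3)F_3=G_n(k_{12},k_3)P+G_n(k_1,k_{23})P'-K_3 .
\end{equation}

\head{Lemma 3.} (a) $F_3$ has no pole on $k_{13}=0$.

(b) $F_2=a/(k_1k_2k_{12})$ with a polynomial $a$.

(c) $P$ has at most a simple pole on $k_{12}=0$, and $P'$ has at most a simple pole on $k_{23}=0$.

\head{Proof.} (a) Otherwise apply Lemma 2 with $e=j=3$ and $h=h'=k_{13}$. Then $F_5$ has a polar hyperplane that meets $k_{13}=0$ in $k_2+k_5=0$. But a polar hyperplane of $F_5$ that involves $k_5$ involves only $k_3,k_4,k_5$. This is a contradiction.

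(b) Suppose $F_2$ has a pole on $k_2=\zeta k_1$ with $\zeta\neq0,-1$. Among such $\zeta$ choose one with largest real part. By Lemma 2 with $e=j=2$, a polar hyperplane of $F_3$ meets $k_2=\zeta k_1$ in
\[
k_3=\zeta k_{12}=(1+\zeta)k_2 .
\]
By (a), every polar hyperplane of $F_3$ involving $k_3$ has the form $k_3=\zeta'k_2$, where $\zeta'$ is $0$, $-1$, or the slope of a pole of $F_2$. The choice of $\zeta$ leaves only $1+\zeta=-1$. However, $G_n(1,-2)=(-1)^n-1-(-2)^n\neq0$, so $\zeta=-2$ is not a pole. Finally, $G_n(k_1,k_2)$ has at most simple zeros on $k_1=0$, $k_2=0$ and $k_{12}=0$.

(c) If $n$ or $l$ is even, $F_2$ has no pole on $k_{12}=0$, and the claim follows from (b). Let both be odd. Near $k_{12}=0$ the symbol $P'$ is regular, and to first order
\[
G_n(k_{12},k_3)=nk_3^{n-1}k_{12},\qquad
G_n(k_1,k_2,k_3)=n(k_3^{n-1}-k_1^{n-1})k_{12}.
\]
So \eqref{rec3} gives, on $k_{12}=0$,
\[
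k_{12}^2F_3=\frac{k_3^{n-1}}{k_3^{n-1}-k_1^{n-1}}\,k_{12}^2P .
\]
The same holds with $l$ in place of $n$. The two fractions differ, so $k_{12}^2P$ vanishes there. The proof for $P'$ is the same. $\Box$

\head{Proof of Theorem 2.} The linear case is trivial. Otherwise let $T$ be the image under $F$ of the flow $\phi_t=\phi_{xxx}$. It is a formal series with rational symbols, it commutes with $K$ and $S$, and it satisfies \eqref{rec} and \eqref{rec3} with $(3,T)$ in place of $(n,K)$. By Lemma 3(b), $T_2=-3a$ is a polynomial.

Suppose $T_2,\ldots,T_{d-1}$ are polynomials. The $d$-letter parts of the two commutation relations show that $G_nT_d$ and $G_lT_d$ are polynomials. For $d\geq4$, Lemma 1 then makes $T_d$ a polynomial.

For $d=3$ it remains to exclude poles on $\Pi=0$. By Lemma 3, the right side of \eqref{rec3} is regular there, so $\Pi F_3$ is regular there too. Hence every term of
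\[
T_3=G_3(k_{12},k_3)P+G_3(k_1,k_{23})P'-3\Pi F_3
\]
is regular on $\Pi=0$. Finally, $T_d$ has degree $3\alpha-(d-1)w$, so it vanishes for large $d$. $\Box$

\subsection{Proof of Theorem 1}

Under the flows \eqref{answer}, $u=\kappa\R^\beta\Phi$ obeys $u_{t_n}=\partial H_n(u)$. Since $\R$ is injective on $\cal F$, these flows commute. This proves sufficiency.

Conversely, let \eqref{eq} be nonlinear and integrable, with $w>\alpha$. Then $T=\Phi_{xxx}+T_2+T_3$, the degree of $a$ is $3\alpha-w<2\alpha$, and the degree of $T_3$ is less than $\alpha$. If $a=0$, then $F_3=-T_3/(3\Pi)$, and Lemma 3(a) forces $T_3=0$. In that case $F$ is the identity and $K$ is linear. Hence $a\neq0$.

\head{Step 1: factorization of $a$.} By Lemma 3(c), $k_{12}$ divides $a(Y_{12},Y_3)a(Y_1,Y_2)$. Let $i$ be the least exponent of $Y_1$ in $a$. Separating the powers of $Y_3$ shows that $k_{12}=Y_{12}^\alpha$ divides $Y_{12}^ia$. Using $P'$ gives the same statement for the least exponent of $Y_2$.

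Let $m$ be the smaller of these two exponents. Then $2m<2\alpha$, and $Y_{12}^{\alpha-m}$ is a left factor of $a$. Least exponents add under multiplication, so
\begin{equation}\label{fac}
a=Y_{12}^{\alpha-m}\,p(Y_1,Y_2)\,Y_1^mY_2^m,\qquad
\gamma\equiv\deg p=2\alpha-w-m<\alpha-m\equiv\nu .
\end{equation}
By the choice of $m$, the polynomial $p$ contains $Y_1^\gamma$ or $Y_2^\gamma$. We assume that it contains $Y_1^\gamma$. In the other case the argument below applies with the last variable in place of the first.

Now pass to the field $\R^m\Phi$. This multiplies each symbol by a power of $q$, by $(Y_1+\cdots+Y_d)^m$ on the left, and by $(Y_1\cdots Y_d)^{-m}$ on the right. We keep the same names for the new symbols. The denominators of $F_d$ are still products of the $k_i$ and the $k_i+k_{i+1}$.

After absorbing a constant into $p$, we have $T_2=-3k_{12}p$. Write $T_3=-3c$; then $c\,(Y_1Y_2Y_3)^m$ is a polynomial. With $A=p[p,1]$ and $B=p[1,p]$, the recursion for $T$ gives $F_2=p/(k_1k_2)$ and
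\begin{align}
\Pi F_3&=\frac{k_{123}(k_3A+k_1B)}{k_1k_2k_3}+c,\label{F3}\\
gF_4&=k_{1234}\big(p[F_3,1]+p[F_2,F_2]+p[1,F_3]\big)\nonumber\\
&\quad+c[F_2,1,1]+c[1,F_2,1]+c[1,1,F_2],\label{F4}
\end{align}
where $g=G_3(k_1,\ldots,k_4)/3$. Explicitly,
\begin{equation}\label{g}
g=k_{12}k_{23}k_{13}+k_{123}k_4k_{1234}=k_{23}k_{34}k_{24}+k_1k_{234}k_{1234}.
\end{equation}

\head{Step 2: $c$ vanishes on $k_{123}=0$.} Let $\deg_1$ be the degree in $Y_1$ of the numerator minus that of the denominator. The leading coefficient is the quotient of their leading coefficients in $Y_1$. We have
\[
\deg_1c<\alpha,\qquad \deg_1F_2<0,\qquad \deg_1F_3\leq\gamma-\alpha<0,
\]
the first because $T_3$ originally had degree below $\alpha$, and the last by \eqref{F3}.

If $F_3\neq0$, the term $k_{1234}p[1,F_3]$ in \eqref{F4} has $\deg_1=\alpha+\gamma$, and all other terms on the right have smaller $\deg_1$. Its leading coefficient is a nonzero multiple of $F_3(Y_2,Y_3,Y_4)$. On the left, $g$ has leading coefficient $k_{234}$, while that of $F_4$ is regular on $k_{234}=0$. Thus $F_3(Y_1,Y_2,Y_3)$ vanishes on $k_{123}=0$. By \eqref{F3}, so does $c$.

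\head{Step 3: $c=0$.} By Step 2, $C=k_1k_2k_3\,c/k_{123}$ is a polynomial, and each of its monomials contains $Y_1^\nu Y_2^\nu Y_3^\nu$. By \eqref{F3} and Lemma 3(a), $k_3A+k_1B+C=k_{13}N$ for a polynomial $N$ of degree $2\gamma$. Equivalently,
\[
k_3(N-A)+k_1(N-B)=C .
\]
So every monomial of $N-A$ contains $Y_1^\nu$, and every monomial of $N-B$ contains $Y_3^\nu$. The left side therefore has degree at most $2\gamma-\nu<\nu$ in $Y_2$. This forces $C=0$.

\head{Step 4: $\gamma=0$.} The polynomial $g$ is irreducible and is not a pole of $F_4$. Hence the right side of \eqref{F4} vanishes on $g=0$. There \eqref{g} gives
\[
\frac{k_{123}}{k_{12}k_{23}k_{13}}=-\frac1{k_4k_{1234}},\qquad
\frac{k_{234}}{k_{23}k_{34}k_{24}}=-\frac1{k_1k_{1234}} .
\]
Insert \eqref{F3} with $c=0$ and multiply by $k_1k_2k_3k_4$. It follows that $g$ divides the polynomial
\[
E=k_{1234}\,p[p,p]-k_1p[B,1]-k_3p[A,1]-k_4p[1,A]-k_2p[1,B].
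\]
The five terms have $\deg_1$ equal to $\alpha+2\gamma$, $\alpha+2\gamma$, $3\gamma$, $\gamma$ and $\gamma$. Since $\gamma<\alpha$, the coefficient of $Y_1^{\alpha+2\gamma}$ in $E$ is
\[
\lambda\,p(Y_3,Y_4)-\lambda'p(Y_2,Y_3)
\]
with nonzero constants $\lambda,\lambda'$. If $\gamma>0$, it contains $Y_2^\gamma$ and is nonzero. It must then be divisible by the leading coefficient $k_{234}$ of $g$. This is impossible, because its degree is $\gamma<\alpha$. Hence $p$ is a nonzero constant.

\head{Step 5: identification of $K$.} Now $w=2\alpha-m$. The original $T_2$ has ren-degree $2\beta-m$, so $m=\beta$. By \eqref{fac} and Step 3, $T$ is the flow \eqref{answer} with $n=3$.

For the field $\R^\beta\Phi$ we have $A=B=p^2$, and \eqref{F3} becomes
\[
F_3=\frac{p^2k_{123}}{k_1k_2k_3k_{12}k_{23}} .
\]
The right side of \eqref{rec3} is regular on $k_{12}=0$. So $G_n(k_1,k_2,k_3)$ vanishes there, and $n$ is odd. Finally, $K$ and \eqref{answer} are symmetries of $T$ with the same linear part, so they are equal. $\Box$

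\head{Remark.} The equations \eqref{answer} are triangular in components. The $\theta^0$ coefficient of $\kappa\R^\beta\Phi$ solves a nonabelian KdV flow, and each further coefficient solves a linear equation driven by the preceding ones.

\section{Coupled ren-symmetric integrable systems}

Full coupling becomes possible with one ren-field of each degree. The construction follows the fractional power method of Refs.~\cite{MR,EGR}, with sources added as in Ref.~\cite{OS}. Operators in a twisted derivation were used for Darboux transformations in Ref.~\cite{LN}.

\subsection{The hierarchy}

Consider the ring of series $\sum_{j\leq N}f_j\R^j$ over a ren-algebra with unit, where $\R\circ f=(\R f)+q^{|f|}f\R$ and $|\R|=-1$. Orders are counted in powers of $\R$. The subscripts $+$ and $-$ denote the parts with $j\geq0$ and $j<0$. The operator $X_x=[\partial,X]$ has order at most that of $X$.

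Call a differential operator \emph{short} if its order is less than $\alpha$. Every differential operator $X$ has unique decompositions
\[
X=\rho(X)+X'\partial=\rho^*(X)+\partial\circ X''
\]
with $\rho(X),\rho^*(X)$ short and $X',X''$ differential. Take
\begin{equation}\label{L}
L=\partial^2+U+\sum_b\Xi_b\,\partial^{-1}\Theta_b,\qquad
U=\sum_{i=0}^{\alpha-1}U_i\R^i,\quad |U_i|=i .
\end{equation}
Here $\Xi_b,\Theta_b$ are finitely many short operators with $|\Xi_b|+|\Theta_b|=0$. The coefficients of $U,\Xi_b,\Theta_b$ are free ren-fields.

\head{Theorem 3.} For odd $n$ put $M_n=2^{n-1}(L^{n/2})_+$. The equations
\begin{equation}\label{hier}
L_{t_n}=[M_n,L],\qquad \Xi_{b,t_n}=\rho(M_n\Xi_b),\qquad \Theta_{b,t_n}=-\rho^*(\Theta_bM_n)
\end{equation}
define infinitely many linearly independent, commuting, polynomial ren-symmetric flows. Each has the Lax pair $L\psi=\lambda\psi$, $\psi_{t_n}=M_n\psi$.

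\head{Proof.} The operator $L-\partial^2$ has order less than $\alpha$. Comparing coefficients therefore gives a unique root $L^{1/2}=\partial+(\text{negative order})$, with polynomial coefficients. For $X=2^{n-1}(L^{n/2})_-$, the operator
\[
[M_n,L]=[L,X]=2X_x\partial+X_{xx}+[L-\partial^2,X]
\]
has order less than $\alpha$. Modulo differential operators,
\[
[M_n,\Xi\partial^{-1}\Theta]=\rho(M_n\Xi)\partial^{-1}\Theta-\Xi\partial^{-1}\rho^*(\Theta M_n).
\]
So \eqref{hier} makes $U_{t_n}$ a differential operator of order less than $\alpha$. Thus the flows are well defined, and they preserve ren-degrees.

Uniqueness of the root gives $(L^{l/2})_{t_n}=[M_n,L^{l/2}]$. Taking $+$ parts and using $[L^{n/2},L^{l/2}]=0$, we obtain
\[
M_{l,t_n}-M_{n,t_l}=[M_n,M_l].
\]
Hence the flows commute on $L$. They commute on $\Xi_b$ and $\Theta_b$ because $\rho(X\rho(Y))=\rho(XY)$ and $\rho^*(\rho^*(X)Y)=\rho^*(XY)$. They therefore commute on $U$ as well. They are linearly independent, since they reduce to the KdV flows when only $U_0$ is nonzero. $\Box$

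\subsection{The third flow}

Without sources, write $U^2=V+W\partial$ with $V$ and $W$ short. In the expansion
\[
L^{3/2}=\partial^3+\tfrac32U\partial+\tfrac34U_x+\tfrac18(U_{xx}+3U^2)\partial^{-1}+\cdots,
\]
the coefficient of $\partial^{-j}$, $j\geq2$, has at most $j$ factors $U$. So the omitted terms have negative order, and $M_3=4\partial^3+6U\partial+3U_x+\frac32W$. Computing $[M_3,L]$ gives the ren-symmetric KdV system
\begin{equation}\label{coupled}
U_t=U_{xxx}+3V_x-\tfrac32W_{xx}+\tfrac32[W,U].
\end{equation}

This system is fully coupled. In the equation for $U_i$, the quadratic terms whose second factor is a derivative of $U_i$ are exactly $3\sum_j(U_j\R^jU_i)_x$. Hence the evolution of $U_i$ involves every $U_j$ and every $\R^jU_i$, and that of $\R^jU_i$ involves $U_0$. No nonempty proper subset of the $\alpha^2$ components $\R^jU_i|_{\theta=0}$, $0\leq i,j<\alpha$, obeys a closed system.

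For $\alpha=2$ and super-commuting fields, $W=-U_1^2=0$. Then \eqref{coupled} is the Manin--Radul system \cite{MR},
\[
U_{0t}=(U_{0xx}+3U_0^2+3U_1\R U_0)_x,\qquad
U_{1t}=(U_{1xx}+6U_0U_1+3U_1\R U_1)_x .
\]

For $\alpha=3$, let a prime denote $\R$. Then \eqref{coupled} reads
\[
U_{it}=U_{ixxx}+3V_{ix}-\tfrac32W_{ixx}+\tfrac32X_i,\qquad i=0,1,2,
\]
where $W_2=X_2=0$ and
\begin{align*}
V_0&=U_0^2+U_1U_0'+U_2U_0'',\\
V_1&=U_0U_1+U_1(U_0+U_1')+U_2(U_1''-qU_0'),\\
V_2&=U_0U_2+U_1(qU_1+U_2')+U_2(U_0-q^2U_1'+U_2''),\\
W_0&=q^2(U_1U_2+U_2U_1)-U_2U_2',\qquad W_1=qU_2^2,\\
X_0&=[W_0,U_0]+W_1U_0'-U_1W_0'-U_2W_0'',\\
X_1&=[W_0,U_1]+[W_1,U_0]+W_1U_1'-U_1W_1'+U_2(qW_0'-W_1'').
\end{align*}

System \eqref{RKdV} is another reduction of the third flow. Take
\[
U=-u,\qquad(\Xi_1,\Theta_1)=(\xi_2,\chi\xi_1),\qquad(\Xi_2,\Theta_2)=(-\xi_1,\xi_2).
\]
Assume that $u$ commutes with the $\xi_i$, that $\xi_1\xi_2=\chi\xi_2\xi_1$ for a constant $\chi$, and that the same holds for their $x$-derivatives. These relations involve only $\partial$, so the Proposition does not obstruct them. Then $\sum\Xi_b\Theta_b=0$, $M_3=4\partial^3-6u\partial-3u_x$, and
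\[
U_{t_3}=[M_3,L]_+=U_{xxx}+3(U^2)_x+12\sum_b(\Xi_{bx}\Theta_b)_x .
\]
Together with the source equations and $t=-t_3$, this is \eqref{RKdV}.

\section{Summary and discussions}

For every $\alpha$, the only nonlinear integrable member of the ren-symmetric KdV family \eqref{family} is \eqref{known}, up to scaling. Allowing cubic terms or higher orders, at any weight $w>\alpha$, adds only the higher flows of the same equation. Full coupling in this range of weights needs more than one ren-field, and the hierarchy \eqref{hier} achieves it with $\alpha$ fields.

Theorems 1 and 2 concern symmetries that are valid in every ren-algebra. A particular algebra with extra identities can have more. This happens for $\alpha=2$, where super-commutativity produces the additional equations listed in Ref.~\cite{TW}. The Proposition shows that no analogous commutation rule is available for $\alpha\geq3$. Models whose components obey other identities are not covered.

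The weights $w\leq\alpha$, which include the Burgers and modified KdV equations, are not classified here. Theorem 2 reduces that problem to equations of third order.

\begin{thebibliography}{99}
\bibitem{SW} J. A. Sanders and J. P. Wang, J. Differential Equations \textbf{147}, 410 (1998).
\bibitem{OW} P. J. Olver and J. P. Wang, Proc. London Math. Soc. \textbf{81}, 566 (2000).
\bibitem{TW} K. Tian and J. P. Wang, Stud. Appl. Math. \textbf{138}, 467 (2017); arXiv:1607.03947.
\bibitem{Kup} B. A. Kupershmidt, Phys. Lett. A \textbf{102}, 213 (1984).
\bibitem{MR} Yu. I. Manin and A. O. Radul, Commun. Math. Phys. \textbf{98}, 65 (1985).
\bibitem{Mat} P. Mathieu, Phys. Lett. A \textbf{128}, 169 (1988).
\bibitem{Dur} S. Durand, \emph{Fractional superspace formulation of generalized mechanics}, arXiv:hep-th/9305130.
\bibitem{DMAP} R. S. Dunne, A. J. Macfarlane, J. A. de Azc\'arraga and J. C. P\'erez Bueno, \emph{Geometrical foundations of fractional supersymmetry}, arXiv:hep-th/9610087.
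\bibitem{Lou} S. Y. Lou, \emph{Ren-integrable and ren-symmetric integrable systems}, Commun. Theor. Phys. \textbf{76} (2024); arXiv:2305.12388.
\bibitem{Lou2} S. Y. Lou, \emph{Progresses on some open problems related to infinitely many symmetries}, arXiv:2406.00208.
\bibitem{ZS} V. E. Zakharov and E. I. Schulman, in \emph{What Is Integrability?}, edited by V. E. Zakharov (Springer, Berlin, 1991).
\bibitem{EGR} P. Etingof, I. Gelfand and V. Retakh, Math. Res. Lett. \textbf{4}, 413 (1997).
\bibitem{OS} W. Oevel and W. Strampp, Commun. Math. Phys. \textbf{157}, 51 (1993).
\bibitem{LN} C. X. Li and J. J. C. Nimmo, \emph{Darboux transformations for a twisted derivation and quasideterminant solutions to the super KdV equation}, arXiv:0911.1413.
\end{thebibliography}

\end{document}
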